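# Asymptotics of intertwining distributions for arbitrary real reductive dual pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For dual pairs with one compact member, McKee, Pasquale and Przebinda computed the intertwining distribution of Howe's correspondence. They showed that its dilations converge to a nilpotent orbital integral, and deduced the wave front set of the dual representation. We remove the compactness assumption. For every real reductive dual pair and every pair of corresponding representations, the dilations have a complete, nonzero asymptotic expansion. If the representations are unitary, the leading term is a positive combination of nilpotent orbital integrals, and the support of the expansion determines both wave front sets exactly.

## 1. Introduction

Let $(W,\sigma)$ be a real symplectic space of dimension $2n$, and let $(G,G')$ be a reductive dual pair in $\mathrm{Sp}(W)$. Let $\omega$ be the Weil representation, with smooth vectors $\mathscr S=\mathcal S(\mathbb R^n)$. Suppose that the irreducible admissible representations $\Pi,\Pi'$ of the covers $\widetilde G,\widetilde G'$ are in Howe's correspondence [H2].

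Up to a scalar, there is a unique nonzero intertwining operator $\mathscr S\to\mathscr S'$ that factors through $\Pi\otimes\Pi'$. Its Weyl symbol $f\in\mathcal S'(W)$ is the *intertwining distribution* [P1], [MPP2, §1].

Put $S=G\times G'$, with Lie algebra $\mathfrak s$. The moment maps $\tau:W\to\mathfrak g^*$ and $\tau':W\to\mathfrak g'^*$ send $w$ to the functional $X\mapsto\tau_X(w)=\frac12\sigma(Xw,w)$. The null cone
$$\mathcal N=\{w:\tau(w)\text{ is nilpotent}\}=\{w:\tau'(w)\text{ is nilpotent}\}$$
is a finite union of $S$-orbits. Define dilations by
$$\phi^R(w)=\phi(w/R),\qquad \langle u_R,\phi\rangle=\langle u,\phi^R\rangle .$$

### Previous results

When **$G$ is compact**, McKee, Pasquale and Przebinda proved the following for irreducible pairs. The results appear in [MPP1] with a restriction for even orthogonal groups, and in full in [MPP2, MPP3].

1. There is an explicit formula for $f$ in terms of confluent hypergeometric polynomials.
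2. In $\mathcal S'(W)$, $R^{-a}f_R\to C\mu_{\mathcal O}$ as $R\to\infty$, with $C\neq0$. Here $\mu_{\mathcal O}$ is the invariant measure on the dense orbit $\mathcal O\subset\tau^{-1}(0)$, and $a=\dim\tau'(\mathcal O)$.
3. $\mathrm{WF}(\Pi')=\tau'(\overline{\mathcal O})$.

For noncompact $G$, Przebinda obtained a dilation limit under additional hypotheses, and only on an open dense subset of $W$; see [P1, Theorem 6.12] and the discussion in [MPP3, §1]. He also related $f$ to the associated varieties of the primitive ideals and, under further assumptions, to wave front sets.

For unitary $\Pi$ in the stable range, $\mathrm{WF}(\Pi')=\tau'(\tau^{-1}\mathrm{WF}(\Pi))$ by [P2]. The analogue for associated varieties is due to Loke and Ma [LM].

### New results

We assume neither compactness nor any relation between the sizes of the two groups.

**Theorem 1 (complete expansion).** There are an integer $a$ and polynomials $U_j(\ell)$, indexed by the integers $j\le a$, with $U_a\ne0$ and the following properties. Their coefficients are $S$-invariant tempered distributions supported in $\mathcal N$. For every $N$ there is a continuous seminorm $p_N$ on $\mathcal S(W)$ such that
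$$\Big|\Big\langle f_R-\sum_{-N\le j\le a}R^jU_j(\log R),\ \phi\Big\rangle\Big|\le R^{-N}p_N(\phi)\qquad(R\ge1).\tag{1}$$

Let $\Sigma$ be the union of the supports of all coefficients of all $U_j$. Since $\mathcal N$ has finitely many orbits, each of which is a cone, $\Sigma$ is a nonempty closed invariant cone.

**Theorem 2 (limit and wave front sets).** Suppose $\Pi$ and $\Pi'$ are unitary. Normalize $f$ so that its operator is positive.

**(a)** There is an integer $k\ge0$ such that, in $\mathcal S'(W)$,
$$R^{-a}(\log R)^{-k}f_R\longrightarrow\mu=\sum_{\mathcal O}c_{\mathcal O}\,\mu_{\mathcal O},\qquad c_{\mathcal O}>0.$$
The sum is over a nonempty set of orbits in $\mathcal N$, and $\mu_{\mathcal O}$ is a positive invariant measure on $\mathcal O$. The same holds in $\mathcal D'(\Omega)$ for every invariant open cone $\Omega$ meeting $\Sigma$, with exponents and coefficients depending on $\Omega$.

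**(b)** $\mathrm{WF}(\Pi)=\tau(\Sigma)$ and $\mathrm{WF}(\Pi')=\tau'(\Sigma)$.

Two features are absent in the compact case. Logarithms do occur, and (b) is false in general if $\Sigma$ is replaced by the support of the leading term. Examples are in §8.

For compact $G$, Theorem 1 sharpens the known limit to an expansion in powers of $R^{-2}$. Theorem 3, in §7, extends the confluent hypergeometric form of $f$ to all irreducible pairs.

We do not compute the constants $c_{\mathcal O}$ or the coefficients in Theorem 3. We do not prove Theorem 2 for nonunitary representations.

Theorem 1 is an analogue on $W$ of the Barbasch–Vogan expansion of characters [BV]. The main ingredient of Theorem 2(b) is Proposition 6, which controls the noncompact fibres of $\tau$ with a loss independent of the number of derivatives used.

## 2. Preliminaries

Choose symplectic coordinates $W=\mathbb R^{2n}$ in which the standard complex structure $J$ normalizes $G$ and $G'$ [H2]. Norms on $W$ are Euclidean.

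### Nilpotent orbits

The complexified pair is a product of pairs of type $(\mathrm{GL},\mathrm{GL})$ or $(\mathrm O,\mathrm{Sp})$. For each factor, an element $w$ of the complex null cone $\mathcal N_{\mathbb C}$ is an odd nilpotent endomorphism of the sum $V\oplus V'$ of the defining modules.

By Kraft and Procesi [KP1, KP2], $V\oplus V'$ is a sum of homogeneous Jordan strings for $w$. In the orthosymplectic case it is an orthogonal sum of self-dual strings of odd length and pairs of mutually dual strings. We use two consequences.

**(N1)** $\mathcal N_{\mathbb C}$ has finitely many $S_{\mathbb C}$-orbits. Hence $\mathcal N$ has finitely many $S$-orbits, and they are locally closed.

**(N2)** For $w\in\mathcal N_{\mathbb C}$ there is $Y\in\mathfrak s_{\mathbb C}$ with $Yw=w$ and with integer eigenvalues on $W_{\mathbb C}$.

For (N2), let $Y$ act by consecutive integers along each string, with opposite values on dual basis vectors. Taking real parts shows that the real orbits are cones.

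### Weyl calculus

We use the following standard facts [F], with Planck's constant equal to $1$. Other normalizations only rescale $W$. Write $\mathrm{Op}(u\#b)=\mathrm{Op}(u)\mathrm{Op}(b)$. The sign of $\sigma$ is chosen so that
$$d\omega(X)=i\,\mathrm{Op}(\tau_X),\qquad \omega(g)\mathrm{Op}(b)\omega(g)^{-1}=\mathrm{Op}(b\circ g^{-1}).$$
If $s$ is a polynomial, then $u\#s-su$ is a linear combination of terms $\partial^\alpha s\,\partial^\beta u$ with $|\alpha|=|\beta|\ge1$.

On the orthonormal Hermite functions $e_\alpha$, Mehler's formula gives
$$\mathrm{Op}(e^{-|w|^2/R^2})e_\alpha=(1+R^{-2})^{-n}\Big(\frac{R^2-1}{R^2+1}\Big)^{|\alpha|}e_\alpha.\tag{2}$$

On a small ball $\mathcal U\subset\mathfrak g$ about $0$, we use the chart $c(X)=(1+X/2)(1-X/2)^{-1}$, lifted to $\widetilde G$. Then
$$\omega(c(X))=\mathrm{Op}\big(j(X)e^{i\tau_X}\big),\qquad j(X)={\det}_W(1-X/2)^{1/2}.\tag{3}$$

For a linear form $\ell$, we have $u\#e^{i\ell}=e^{i\ell}u(\cdot+v_\ell)$, where $\sigma(v_\ell,\cdot)=\ell/2$. Put $\tau_X^\vee(\ell)=\tau_X(v_\ell)$ and $D=-i\partial$. Fourier inversion gives
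$$e^{i\tau_X}\#b=e^{i\tau_X}\cdot\big(e^{i\tau_X^\vee(D)}b\big)\circ(1-X/2)\qquad(b\in\mathcal S(W)).\tag{4}$$

Theorems 1 and 3 use only that $f$ is nonzero and $S$-invariant, and that
$$f\#s_z=\Pi(z)f\qquad\big(z\in U(\mathfrak g_{\mathbb C})^{G_{\mathbb C}}\big).\tag{5}$$
Here $s_z$ is the Weyl symbol of $d\omega(z)$, and $\Pi(z)$ is a scalar.

## 3. Proof of Theorem 1

Let $\mathscr D$ be the algebra of differential operators on $W$ with polynomial coefficients. The monomial $w^\alpha\partial^\beta$ has *degree* $|\alpha|+|\beta|$ and *weight* $|\alpha|-|\beta|$.

Put $E=\sum w_i\partial_i$ and $\vartheta=R\partial_R$. Then $\vartheta f_R=(E+2n)f_R$, and $(Pf)_R=R^dPf_R$ if $P$ has weight $d$.

**Lemma 4.** There are a monic polynomial $\beta$ of degree $m\ge1$ and finitely many $P_j\in\mathscr D$ of degree at most $2m$ such that
$$\beta(\vartheta)f_R=\sum_{j\ge1}R^{-2j}P_jf_R.\tag{6}$$

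*Proof.* Let $L_1,\dots,L_r$ consist of the vector fields given by a basis of $\mathfrak s$ and the functions $p\circ\tau$. Here $p$ runs through homogeneous generators, of positive degree, of the $G_{\mathbb C}$-invariant polynomials on $\mathfrak g_{\mathbb C}^*$.

The vector fields annihilate $f$. If $z$ is the symmetrization of $p$, then $s_z$ is an even polynomial whose top term is a nonzero multiple of $p\circ\tau$. So (5) shows that, for every $i$,
$$(L_i+L_i')f=0.\tag{7}$$
Here $\deg L_i'\le\deg L_i$, and $L_i'$ is a sum of terms of weights $\operatorname{wt}L_i-2,\ \operatorname{wt}L_i-4,\dots$.

Let $I=\sum\mathscr DL_i$. For the degree filtration, the principal symbols of the $L_i$ have common zero set
$$\Lambda=\{(w,\eta):w\in\mathcal N_{\mathbb C},\ \eta(\mathfrak s_{\mathbb C}w)=0\}.$$
By (N1), this is a finite union of conormal bundles. Thus $\mathscr D/I$ is holonomic. It therefore has finite length and a finite-dimensional endomorphism algebra. Right multiplication by $E$ is an endomorphism, so $b_0(E)\in I$ for some monic polynomial $b_0$.

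It remains to control degrees. Let $I_k$ consist of the sums $\sum A_iL_i$ in which every summand has weight $0$ and degree at most $2k$. Taking components of weight $0$ shows that $b_0(E)\in I_{\deg b_0+c}$ for some integer $c\ge1$.

By (N2), the symbol $\eta(w)$ of $E$ vanishes on $\Lambda$. The Nullstellensatz and bihomogeneity in $(w,\eta)$ give $e\ge1$ with
$$E^e=B+Q,\qquad B\in I_e,\quad \operatorname{wt}Q=0,\quad\deg Q\le2e-2.$$
Since $Q$ has weight $0$, it commutes with $E$. Hence
$$E^{ec}-Q^c=\sum_{i=0}^{c-1}E^{ei}Q^{c-1-i}B\in I_{ec}.$$
With $m=\deg b_0+ec$, it follows that
$$b(E):=b_0(E)E^{ec}=b_0(E)(E^{ec}-Q^c)+Q^cb_0(E)\in I_m.$$

Write $b(E)=\sum A_iL_i$ accordingly. By (7), $b(E)f=-\sum A_iL_i'f=\sum_{j\geq1}P_jf$, where $P_j$ has weight $-2j$ and degree at most $2m$. Now dilate, and put $\beta(s)=b(s-2n)$. ∎

### Existence of an expansion

Say that a family of distributions is $O(R^c)$ if its value on $\phi$ is bounded by $R^cp(\phi)$ for $R\geq1$, for some continuous seminorm $p$. Say that it has an *expansion to order $c$* if it is a finite sum of terms $R^\alpha(\log R)^ku$, with $\alpha\in\mathbb C$ and $u\in\mathcal S'(W)$, plus $O(R^c)$.

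Suppose $(\vartheta-\alpha)y=g$, where $g$ has an expansion to order $c\ne\operatorname{Re}\alpha$. Then so does
$$y(R)=R^\alpha\Big(y(1)+\int_1^Rr^{-\alpha}g(r)\frac{dr}r\Big).$$
Indeed, the finite sum integrates explicitly. The error is estimated directly if $c>\operatorname{Re}\alpha$, and by writing $\int_1^R=\int_1^\infty-\int_R^\infty$ otherwise.

Since $f$ is tempered, $f_R=O(R^A)$ for some $A$. Choose $A$ so that $A+2\mathbb Z$ avoids the real parts of the roots of $\beta$. By (6) and the preceding paragraph, an expansion of $f_R$ to order $c\in A+2\mathbb Z$ gives one to order $c-2$. Thus
$$f_R\sim\sum_\alpha R^\alpha U_\alpha(\log R),$$
where $\alpha$ runs through the roots of $\beta$ minus nonnegative even integers.

Such expansions are unique. So the coefficients are $S$-invariant, and the identity $f_{sR}=(f_R)_s$ gives
$$(U_\alpha(\ell))_s=s^\alpha U_\alpha(\ell+\log s).\tag{8}$$

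### Supports

Let $L_i=p\circ\tau$. Suppose some $U_\alpha$ is nonzero on the open set $\{L_i\ne0\}$, and choose one with $\operatorname{Re}\alpha$ maximal. Dilate (7) and compare the coefficients of $R^\alpha$. This gives $L_iU_\alpha=0$ on that open set, a contradiction. Hence all coefficients are supported in $\mathcal N$.

### The exponents are integers

Let $u\neq0$ be the top coefficient of $U_\alpha$. By (8), $Eu=(\alpha-2n)u$.

Choose $w$ in an orbit that is open in $\operatorname{supp}u$. Near $w$, use coordinates $\exp(\sum y_iX_i)(w+z)$, where the $X_iw$ form a basis of $\mathfrak sw$ and $z$ lies in a complement $Z\cong W/\mathfrak sw$. By invariance, $u=1\otimes u'$ in these coordinates, with $u'\ne0$ supported at $z=0$. Let $u''$ be the part of $u'$ of highest order.

Suppose $(Y,t)\in\mathfrak s\oplus\mathbb R$ satisfies $Yw=tw$. The vector field $v\mapsto(t-Y)v$ vanishes at $w$, is tangent to the orbit, and multiplies $u$ by $t(\alpha-2n)$. Compare highest-order terms at $y=0$. The linear vector field on $Z$ induced by $t-Y$ then multiplies $u''$ by $t(\alpha-2n)$.

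This identity is linear in $(Y,t)$, so it also holds for complex pairs. Apply it to the pair $(Y,1)$ from (N2). A linear vector field with integer eigenvalues acts on the derivatives of $\delta_0$ with integer eigenvalues. Hence $\alpha\in\mathbb Z$.

### The expansion is nonzero

The argument is modelled on uniqueness for Fuchsian equations [BG]. Suppose all $U_\alpha$ vanish. Then every function $y_\phi(R)=\langle f_R,\phi\rangle$ is rapidly decreasing. So are its $\vartheta$-derivatives, which are functions of the same form.

Put $\|y\|_c=\sup_{R\ge1}R^c|y(R)|$. For rapidly decreasing $y$, integration from infinity gives
$$\|y\|_c\le(c+\operatorname{Re}\alpha)^{-1}\|(\vartheta-\alpha)y\|_c\qquad(c+\operatorname{Re}\alpha>0).$$
Fix $N$ with $N+\operatorname{Re}\alpha\ge0$ for all roots $\alpha$ of $\beta$, and a continuous seminorm $p$ with $\|y_\phi\|_N\le p(\phi)$. By (6), for $k\geq1$,
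$$\|y_\phi\|_{N+k}\le k^{-m}\sum_j\|y_{P_j^t\phi}\|_{N+k-1}\le(k!)^{-m}\sum_{j_1,\dots,j_k}p(P_{j_1}^t\cdots P_{j_k}^t\phi).$$

Let $\mathcal P_d$ be the span of the Hermite functions on $W$ of degree at most $d$. Expressing $P_j^t$ in creation and annihilation operators shows that it maps $\mathcal P_d$ to $\mathcal P_{d+2m}$ with $L^2$-norm at most $C(d+2m)^m$. Also, $p\le C(1+d)^h\|\cdot\|_{L^2}$ on $\mathcal P_d$ for some $h$. Therefore, for $\phi\in\mathcal P_d$,
$$\|y_\phi\|_{N+k}\le C(1+d+2mk)^h\,C_1^k\prod_{i=1}^k\Big(\frac di+2m\Big)^m\|\phi\|_{L^2}\le C_\phi C_2^k,$$
where $C_2$ is independent of $\phi$ and $d$.

Fix $R>\max(1,C_2)$ and let $k\to\infty$. Then $f_R$ annihilates every Hermite function, so $f=0$. This contradiction proves Theorem 1. ∎

## 4. Proof of Theorem 2(a)

In §§4–6, $\Pi$ and $\Pi'$ are unitary representations on $\mathcal H$ and $\mathcal H'$. By the Casselman–Wallach theorem [W, Ch. 11], the quotient of $\mathscr S$ defining the correspondence is the space of smooth vectors in $\mathcal H\otimes\mathcal H'$. So we have a continuous equivariant surjection
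$$q:\mathscr S\to(\mathcal H\otimes\mathcal H')^\infty,$$
and $\mathrm{Op}(f)$ is a multiple of $q^*q$.

For $b\in\mathcal S(W)$, put $T(b)=q\,\mathrm{Op}(b)\,q^*$. We have $\|qu\|\le C\|H^su\|$ for some power of the harmonic oscillator $H$, and $H^s\mathrm{Op}(b)H^s$ has a Schwartz symbol. Hence $T(b)$ is of trace class, with trace norm bounded by a seminorm of $b$. Normalize $f$ by
$$\langle f,b\rangle=\operatorname{tr}T(b).\tag{9}$$

Let $\Omega$ be an invariant open cone meeting $\Sigma$. Let $R^{a'}(\log R)^k\mu$ be the largest term in (1) that is nonzero on $\Omega$. Then $R^{-a'}(\log R)^{-k}f_R\to\mu$ in $\mathcal D'(\Omega)$. If $\Omega=W$, then $a'=a$ and the convergence is in $\mathcal S'(W)$.

We prove positivity by the usual Gaussian smoothing argument for Wigner measures [LP]. Put $\Gamma(w)=\pi^{-n}e^{-|w|^2}$. By (2) and translation covariance, every translate of $\Gamma$ has a positive Weyl quantization. So for $0\le\phi\in C_c^\infty(\Omega)$,
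$$0\le\langle f,\Gamma*\phi^R\rangle=\langle f_R,\Gamma_R*\phi\rangle .$$

Choose $\kappa\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\phi$. Then $\kappa(\Gamma_R*\phi)\to\phi$ in $C_c^\infty(\Omega)$, while $(1-\kappa)(\Gamma_R*\phi)=O(R^{-\infty})$ in $\mathcal S(W)$. Hence $\langle\mu,\phi\rangle\ge0$.

Thus $\mu|_\Omega$ is a nonzero positive invariant Radon measure carried by finitely many orbits. It is the sum of its restrictions to these orbits, and each restriction is invariant. ∎

## 5. An estimate along the fibres of the moment map

**Lemma 5.** Let $A>0$ and $L\ge8$. There is $\rho_0\ge L$ with the following property. If $\rho\ge\rho_0$, $|v|\le1$ and $|\tau(\rho v)|\le A$, then some $g\in G'$ satisfies
$$\|g^{\pm1}\|\le L,\qquad |gv|\le2/L.$$
Consequently, $\tau(\Sigma)$ is closed.

*Proof.* First suppose $\tau(v_0)=0$. For $h\in G$, the operator $h-h^{-1}$ lies in $\mathfrak{sp}(W)$ and commutes with $G'$, so it lies in $\mathfrak g$. Hence
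$$2\sigma(hv_0,v_0)=\sigma((h-h^{-1})v_0,v_0)=0.$$
It follows that $V_0=\operatorname{span}(Gv_0)$ is isotropic.

The decomposition $W=V_0\oplus JV_0\oplus(V_0+JV_0)^\perp$ is orthogonal and $G$-invariant. Let $g$ act on the three summands by $L^{-1}$, $L$ and $1$. It is symplectic and commutes with $G$, so $g\in G'$. Moreover, $gv_0=v_0/L$.

By compactness, if $\rho_0$ is large, every $v$ in the statement is within $L^{-2}$ of some $v_0\in\tau^{-1}(0)$ with $|v_0|\le1$. The corresponding $g$ satisfies $|gv|\le2/L$.

Iterating, every $w$ with $|\tau(w)|\le A$ can be moved by $G'$ into the ball $|w|\le\rho_0$. Since $\tau$ is $G'$-invariant, $\tau(\Sigma)\cap\{|\xi|\le A\}$ is compact. ∎

**Proposition 6.** Let $\chi\in C_c^\infty(\mathfrak g^*\setminus\tau(\Sigma))$, and put $M=4n+1$. For every $N$ there is a continuous seminorm $p$ such that
$$\big|\langle f,\chi(\tau/\lambda)\,\phi^R\rangle\big|\le\lambda^{-N}R^M\,p(\phi)\qquad(\lambda,R\ge1,\ \phi\in\mathcal S(W)).$$

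The point is that $M$ does not depend on $N$.

*Proof.* Put $u=(\chi\circ\tau)f_{\sqrt\lambda}$ and $\rho=R/\sqrt\lambda$. The quantity to estimate is $\langle u,\phi^\rho\rangle$.

The distribution $u$ is $G'$-invariant and supported in a fixed set $\{|\tau|\le A\}$. Multiplication by $\chi\circ\tau$ annihilates every $U_j$, so (1) gives
$$|\langle u,\psi\rangle|\le\lambda^{-N}p_{2N}((\chi\circ\tau)\psi).\tag{10}$$
Since $0\in\Sigma$, the function $\chi\circ\tau$ vanishes near $0$. The seminorms of $(\chi\circ\tau)\phi^\rho$ are therefore bounded by seminorms of $\phi$, uniformly for $\rho\le1$. This settles that range of $\rho$.

Let $k$ be the number of derivatives in $p_{2N}$. For a parameter $L\ge8$, define
$$|\phi|_k=\max_{j\le k}L^{-2j}\sup\|\nabla^j\phi\|,$$
$$m(\rho)=\sup\big\{|\langle u,\phi^\rho\rangle|:\ \phi\in C_c^\infty(\{|v|<1\}),\ |\phi|_k\le1\big\}.$$

Take a partition of unity on the unit ball by at most $CL^{4n}$ functions $\beta_i$, with supports of diameter at most $L^{-2}$. Obtain it by rescaling a fixed periodic partition. Then $|\beta_i\phi|_k\le C_k|\phi|_k$, with $C_k$ independent of $L$.

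Let $\rho\ge\rho_0$, and let $\phi$ be as in the definition of $m$. A piece $(\beta_i\phi)^\rho$ pairs to zero with $u$ unless $\operatorname{supp}(\beta_i\phi)$ contains a point $v_i$ with $|\tau(\rho v_i)|\le A$. In that case, take $g_i$ from Lemma 5. It maps $\operatorname{supp}\beta_i$ into $\{|v|\le3/L\}$. Hence
$$\phi_i(v)=(\beta_i\phi)(4L^{-1}g_i^{-1}v)$$
is supported in $\{|v|\le3/4\}$. Since $\|4L^{-1}g_i^{-1}\|\le4$, we also have $|\phi_i|_k\le4^kC_k$.

By $G'$-invariance, $\langle u,(\beta_i\phi)^\rho\rangle=\langle u,\phi_i^{4\rho/L}\rangle$. Summing over $i$ gives
$$m(\rho)\le C_k'L^{4n}\,m(4\rho/L)\qquad(\rho\ge\rho_0),$$
with $C_k'$ independent of $L$.

Now fix $L$ so large that $C_k'L^{4n}\le(L/4)^M$. This also fixes $\rho_0$. By (10), $m(\rho)\le C\lambda^{-N}$ for $1\le\rho\le\rho_0$. Iteration gives
$$m(\rho)\le C\lambda^{-N}\rho^M\qquad(\rho\ge1).$$

Finally, a dyadic partition writes any Schwartz function as $\phi=\sum_{j\ge0}\psi_j^{2^j}$. Each $\psi_j$ is supported in the open unit ball and satisfies $|\psi_j|_k\le2^{-j(M+1)}p(\phi)$, for a suitable seminorm $p$. Sum the estimates and use $\rho\le R$. ∎

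## 6. Proof of Theorem 2(b)

By symmetry it suffices to treat $\Pi$.

We recall Howe's definition [H1]. For a trace class operator $T$ on $\mathcal H$, put $F_T(g)=\operatorname{tr}(\Pi(g)T)$. Then $\mathrm{WF}(\Pi)$ is the closure of the union of the fibres $\mathrm{WF}_1(F_T)$, together with $0$. It equals the fibre at $1$ of the wave front set of the character. Fourier transforms are taken with $e^{-i\xi(X)}$.

We let $\Pi$ act on $\mathcal H\otimes\mathcal H'$ through the first factor. Normalize $d\xi$ so that Fourier inversion has no constant. For $\theta\in C_c^\infty(\mathcal U\times\mathfrak g^*)$ and real $\kappa\in C_c^\infty(\mathcal U)$, define
$$\Pi_\lambda(\theta)=\iint\theta(X,\xi/\lambda)e^{-i\xi(X)}\Pi(c(X))\,dX\,d\xi,$$
$$A_\xi=\int\kappa(X)e^{-i\xi(X)}\Pi(c(X))\,dX.$$

For $\phi\in\mathcal S(W)$, put
$$\phi_{X,R}=j(X)\big(e^{iR^{-2}\tau_X^\vee(D)}\phi\big)\circ(1-X/2).$$
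This family and each of its $X$-derivatives are bounded in $\mathcal S(W)$ for $X\in\mathcal U$ and $R\ge1$. At $X=0$, each derivative is a differential operator applied to $\phi$.

**Lemma 7.** There is $M_0$, depending only on $f$, such that for every $N$ and all $\lambda,R\ge1$,
$$\operatorname{tr}\big(\Pi_\lambda(\theta)T(\phi^R)\big)=\sum_{|\alpha|<N}\frac{\lambda^{-|\alpha|}}{\alpha!}\big\langle f,\Psi_{\alpha,R}(\tau(w)/\lambda,w/R)\big\rangle+O(\lambda^{-N}R^{M_0}),$$
where $\Psi_{\alpha,R}(\eta,v)=\partial_\eta^\alpha D_X^\alpha\big[\theta(X,\eta)\phi_{X,R}(v)\big]_{X=0}$.

*Proof.* By (3), (4) and (9),
$$\operatorname{tr}\big(\Pi(c(X))T(\phi^R)\big)=\langle f,e^{i\tau_X}(\phi_{X,R})^R\rangle.$$
Substitute $\xi=\tau(w)+\zeta$. The left side of the lemma becomes $\langle f,\Psi(\tau(w)/\lambda,w/R)\rangle$, where
$$\Psi(\eta,v)=\iint e^{-i\zeta(X)}\theta(X,\eta+\zeta/\lambda)\,\phi_{X,R}(v)\,dX\,d\zeta .$$
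Expand $\theta$ in $\zeta/\lambda$ by Taylor's formula with integral remainder. Fourier inversion gives the stated terms.

In the remainder, integration by parts in $X$ gives any power of $(1+|\zeta|)^{-1}$. On the support of its integrand, $|\eta|\le C+|\zeta|$. So the remainder is $O(\lambda^{-N})$ in $\mathcal S(\mathfrak g^*\times W)$, uniformly in $R$.

Finally, temperedness of $f$ and the chain rule give $|\langle f,\Phi(\tau(w)/\lambda,w/R)\rangle|\le R^{M_0}p(\Phi)$ for all Schwartz functions $\Phi$, with a fixed $M_0$ and a fixed seminorm $p$. ∎

### The inclusion $\tau(\Sigma)\subset\mathrm{WF}(\Pi)$

Suppose $\xi_0=\tau(w_0)\notin\mathrm{WF}(\Pi)$. The family $\{F_T\}$ is translation invariant. So there are a cutoff $\kappa$, equal to $1$ near $0$, and a conic neighbourhood of $\xi_0$ on which $\operatorname{tr}(A_\xi T)$ is rapidly decreasing for every $T$. By uniform boundedness, $\|A_\xi\|$ is rapidly decreasing there.

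Take $\chi\in C_c^\infty$ supported in this cone and equal to $1$ near $\xi_0$. Put $\theta(X,\eta)=\kappa(X)\chi(\eta)$. Then $\|\Pi_\lambda(\theta)\|=O(\lambda^{-\infty})$.

Let $\phi$ be supported so close to $w_0$ that $\chi=1$ near $\tau(\operatorname{supp}\phi)$. Apply Lemma 7 with $\lambda=R^2$. The term $\alpha=0$ is $\langle f_R,\phi\rangle$, and the other terms vanish. The trace norm of $T(\phi^R)$ grows at most polynomially, so $\langle f_R,\phi\rangle=O(R^{-\infty})$.

Thus all $U_j$ vanish near $w_0$, and $w_0\notin\Sigma$.

### The inclusion $\mathrm{WF}(\Pi)\subset\tau(\Sigma)$

Let $\xi_0\notin\tau(\Sigma)$. By Lemma 5, we can choose $0\le\chi\in C_c^\infty(\mathfrak g^*\setminus\tau(\Sigma))$ equal to $1$ near $\xi_0$. Take $\kappa=1$ near $0$, with small support. Define seminorms on $\mathcal H$, and likewise on $\mathcal H\otimes\mathcal H'$, by
$$[v]_\lambda^2=\int\chi(\xi/\lambda)\|A_\xi v\|^2\,d\xi.$$

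*Step 1: an operator of the form $\Pi_\lambda(\theta)$.* We have
$$A_\xi^*A_\xi=\iint\kappa(X)\kappa(Y)e^{-i\xi(X-Y)}\Pi(c(Y)^{-1}c(X))\,dX\,dY.$$
We use Kuranishi's change of variables. Define $Z$ by $c(X)=c(Y)c(Z)$. Then $X-Y=K(Y,Z)Z$ for a smooth matrix $K$ with $K(0,0)=1$. Use $(Z,K^t\xi)$ as variables in place of $(X,\xi)$. This gives
$$\int\chi(\xi/\lambda)A_\xi^*A_\xi\,d\xi=\Pi_\lambda(\theta),$$
$$\theta(Z,\eta)=\int\chi((K^t)^{-1}\eta)\,\kappa(X)\kappa(Y)\frac{|\det\partial_ZX|}{|\det K|}\,dY.$$
If $\operatorname{supp}\kappa$ is small enough, then $\theta\in C_c^\infty(\mathcal U\times(\mathfrak g^*\setminus\tau(\Sigma)))$.

*Step 2: Hermite functions.* Apply Lemma 7 with $\phi=e^{-|w|^2}$. Each $\Psi_{\alpha,R}$ is a finite sum of products $\chi_1(\eta)\phi_1(v)$. Here $\chi_1$ is fixed and supported off $\tau(\Sigma)$, and $\phi_1$ stays bounded in $\mathcal S(W)$ as $R$ varies. With $M_1=\max(M,M_0)$, Proposition 6 gives
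$$\operatorname{tr}\big(\Pi_\lambda(\theta)T(\phi^R)\big)\le C_N\lambda^{-N}R^{M_1}.$$

By (2), the left side equals
$$(1+R^{-2})^{-n}\sum_\alpha\Big(\frac{R^2-1}{R^2+1}\Big)^{|\alpha|}[qe_\alpha]_\lambda^2 .$$
Every summand is nonnegative. For a given $\alpha$, take $R^2=|\alpha|+2$. The coefficient of $[qe_\alpha]^2_\lambda$ is then at least $2^{-n}e^{-2}$. Since $N$ is arbitrary, expanding $u\in\mathscr S$ in Hermite functions yields
$$[qu]_\lambda\le C_N\lambda^{-N}p(u),\qquad p(u)=\sum_\alpha(|\alpha|+2)^{M_1/4}|(u,e_\alpha)|.\tag{11}$$
The seminorm $p$ is continuous on $\mathscr S$ and **does not depend on $N$**.

*Step 3: all matrix coefficients.* By the open mapping theorem, $p$ induces a continuous quotient seminorm on $(\mathcal H\otimes\mathcal H')^\infty$. Restrict it to vectors $v\otimes v'$, with $v'$ a fixed smooth unit vector.

The topology of $\mathcal H^\infty$ is defined by powers of the Nelson Laplacian. So for some $\Delta=(1-\sum X_i^2)^s$, where $X_i$ is a basis of $\mathfrak g$, (11) gives
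$$[v]_\lambda\le C_N\lambda^{-N}\|\Pi(\Delta)v\|\qquad(v\in\mathcal H^\infty)$$
for all $N$. The operator $\Pi(\Delta)\geq1$ is essentially self-adjoint on $\mathcal H^\infty$. Let $B$ be the bounded inverse of its closure. By density,
$$[Bv]_\lambda\le C_N\lambda^{-N}\|v\|\qquad(v\in\mathcal H).$$

Let $T$ be of trace class. Its singular value decomposition and Minkowski's inequality give
$$\int\chi(\xi/\lambda)\,|\operatorname{tr}(A_\xi BT)|^2\,d\xi=O(\lambda^{-\infty}).$$
So, at the identity, $F_{BT}$ lies microlocally in every Sobolev space on a conic neighbourhood of $\xi_0$ that does not depend on $T$.

As distributions, $F_T=\Delta F_{BT}$, with $\Delta$ acting as a left-invariant differential operator. Hence this neighbourhood misses $\mathrm{WF}_1(F_T)$ for every $T$, and $\xi_0\notin\mathrm{WF}(\Pi)$. ∎

## 7. The formula on the regular set

Here the pair is irreducible, and $\Pi,\Pi'$ need not be unitary. The complexification consists of one or two copies of one of the following pairs, with subscripts denoting matrix sizes. Interchanging the members if necessary, assume $d\le d'$.

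| pair | $(\mathrm{GL}_d,\mathrm{GL}_{d'})$ | $(\mathrm O_d,\mathrm{Sp}_{d'})$ | $(\mathrm{Sp}_d,\mathrm O_{d'})$ |
|---|---|---|---|
| $2\delta$ | $d'-d+1$ | $d'-d+2$ | $d'-d$ |

Let $x_1,\dots,x_l$ be the standard coordinates on a Cartan subalgebra $\mathfrak h\subset\mathfrak g_{\mathbb C}$, and let $y_1,\dots,y_l$ be the dual coordinates on $\mathfrak h^*$. Let $\pi$ be the product of the positive roots, written in either set of coordinates.

Let $\mathsf W$ be the Weyl group of $G_{\mathbb C}$. Let $\nu\in\mathfrak h^*$ represent the infinitesimal character of $\Pi$, and let $e$ be the order of its stabilizer in $\mathsf W$. Put
$$\mathsf L=y-\frac y4\frac{d^2}{dy^2}-\frac\delta2\frac d{dy}.$$
The solutions of $\mathsf L\varphi=t\varphi$ are the functions $e^{-2y}g(4y)$, where $g$ solves Kummer's equation
$$zg''+(2\delta-z)g'-(\delta-t)g=0.$$

**Theorem 3.** On a dense Zariski open subset of $W$, the distribution $f$ is real analytic. Locally there, let $y\in\mathfrak h^*$ be conjugate to $i\tau(w)$. Then $f(w)$ is a finite sum of terms
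$$\frac1{\pi(y)}\prod_{r=1}^l\varphi_r(y_r),\qquad(\mathsf L-(s\nu)_r)^e\varphi_r=0,\qquad s\in\mathsf W.$$

*Proof.* Since $d\le d'$, a generic $w$ has rank $d$ in each factor of the complexification. At such a point $\tau$ is a submersion. Moreover $\ker d\tau_w=\mathfrak g'w$, by Witt's theorem and its general linear analogue. Require also that $\tau(w)$ be regular semisimple, with all $y_r\ne0$.

Near such a point, $f=F\circ i\tau$ for a locally $\mathfrak g$-invariant distribution $F$. Let $\Phi$ be $\pi$ times the restriction of $F$ to the relevant real form of $\mathfrak h^*$.

For $z$ as in (5), let $P\in\mathbb C[\mathfrak h^*]^{\mathsf W}$ be its Harish-Chandra image. Every invariant polynomial arises in this way. Regard $z$ as a left-invariant operator in the chart $c$, and put $\mathcal L=j^{-1}zj$.

The operator $\mathcal L$ has polynomial coefficients. Indeed, $Y\in\mathfrak g$ acts as the vector field $(1+X/2)Y(1-X/2)$, and $Y\log j=-\frac18\operatorname{tr}_W(XY)$.

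Define $\widehat{\mathcal L}$ on $\mathfrak g_{\mathbb C}^*$ by $\mathcal L_Xe^{\xi(X)}=\widehat{\mathcal L}_\xi e^{\xi(X)}$. By (3), the identity
$$(F\circ i\tau)\#s_z=(\widehat{\mathcal L}F)\circ i\tau\tag{12}$$
holds for $F=e^{\xi(X)}$ with $X$ small. Differentiating in $X$ proves it for polynomials. Since it is a differential identity, it holds for smooth $F$, and for distributions wherever $\tau$ is a submersion.

We now compute radial parts. In the chart $c$, the exponential coordinates are $t_r=\log\frac{1+x_r/2}{1-x_r/2}$, so $\partial_{t_r}=(1-x_r^2/4)\partial_{x_r}$. Also $j=\prod(1-x_r^2/4)^{d'/2}$. Multiplying over the positive roots shows that the Weyl denominator is a constant times
$$\pi(x)\prod_r(1-x_r^2/4)^{\delta-d'/2}.$$
By Harish-Chandra's formula for the radial part of $z$ [HC1], the radial part of $\mathcal L$ is therefore
$$\pi^{-1}P(\mathsf M_1,\dots,\mathsf M_l)\,\pi,\qquad \mathsf M_r=(1-x_r^2/4)\partial_{x_r}-\delta x_r/2.$$
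Observe that $\mathsf M_re^{\langle x,y\rangle}=\mathsf L_re^{\langle x,y\rangle}$, where $\mathsf L_r$ is $\mathsf L$ in the variable $y_r$.

Let $K$ be a compact form of the identity component of $G_{\mathbb C}$. Harish-Chandra's integral formula [HC2] states that
$$\pi(x)\pi(y)\int_Ke^{\langle kx,y\rangle}dk=C\sum_s\operatorname{sgn}(s)e^{\langle sx,y\rangle},$$
where $s$ runs over the Weyl group of $K$ and $C\neq0$. The operators $\mathcal L$ and $\widehat{\mathcal L}$ have the same effect on this integral. For regular $y$, the exponentials on the right are linearly independent over the polynomials in $x$. Hence the radial part of $\widehat{\mathcal L}$ is $\pi^{-1}P(\mathsf L_1,\dots,\mathsf L_l)\pi$.

By (5) and (12),
$$P(\mathsf L_1,\dots,\mathsf L_l)\Phi=P(\nu)\Phi\qquad(P\in\mathbb C[\mathfrak h^*]^{\mathsf W}).$$
For homogeneous $P$ of positive degree, the principal symbol is a multiple of $P(y_1\eta_1^2,\dots,y_l\eta_l^2)$. These symbols have no common zero with $\eta\neq0$. By elliptic regularity, $\Phi$ is analytic and extends holomorphically to a polydisc.

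The commuting operators $\mathsf L_r$ act on the solution space through $\mathbb C[\mathfrak h^*]/(P-P(\nu))_P$. By Chevalley's theorem, this algebra is a product of local algebras of dimension $e$, one at each point of $\mathsf W\nu$. So $\Phi$ is a sum of functions, each annihilated by all $(\mathsf L_r-(s\nu)_r)^e$ for some $s$. These are nonsingular ordinary differential equations in separate variables, and their joint solutions are sums of products. ∎

## 8. Consequences and examples

### Compact $G$

For an irreducible pair with $G$ compact, the limit of [MPP3] extends to a complete expansion without logarithms:
$$R^{-\dim\tau'(\mathcal O)}f_R\sim C\mu_{\mathcal O}+R^{-2}u_1+R^{-4}u_2+\cdots.$$

To see this, put $v=\tau'_*U_j(0)$. It is an invariant tempered distribution supported on the nilpotent cone. It is therefore annihilated by a power of the ideal of invariant polynomials without constant term.

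By Harish-Chandra's regularity theorem [HC3], the Fourier transform of $v$ is a locally integrable function. On each regular component of a Cartan subalgebra, this function is a polynomial divided by the product of the positive roots. Hence $v_{s^2}$ is a Laurent polynomial in $s^2$.

By (8), $v_{s^2}=s^j\tau'_*U_j(\log s)$. The map $\tau'_*$ is injective on $G$-invariant tempered distributions [MPP1, §3]. So $U_j$ is constant, and it vanishes for odd $j$.

### The stable range

Let the pair be irreducible of type I, in the stable range with $G$ the smaller member. For unitary $\Pi,\Pi'$ we have
$$\Sigma=\tau^{-1}(\mathrm{WF}(\Pi)).$$

One inclusion follows from Theorem 2. For the other, write $W=\mathrm{Hom}(V,V')$, with $\tau(w)=w^*w$ and $\tau'(w)=ww^*$.

Suppose $w$ is injective and $\tau(w)\in\mathrm{WF}(\Pi)$. By [P2] and Theorem 2, some $w_1\in\Sigma$ satisfies $w_1w_1^*=ww^*$. Comparing images gives $w_1=wg$, and then $gg^*=1$. So $w\in\Sigma$.

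A noninjective $w$ is a limit of injective maps $w+tw'$ with the same value of $\tau$. Take $w'$ injective on $\ker w$, with isotropic image that is orthogonal to $\operatorname{im}w$ and meets it trivially. Such a map exists because the Witt index of $V'$ is at least $\dim V$. Since $\Sigma$ is closed, the equality follows.

### Logarithms occur

Take $G=G'=\mathrm{GL}_1(\mathbb R)$ and $qu=\int u(x)|x|^{-1/2}dx$. Then
$$\langle f_R,e^{-|w|^2}\rangle=\frac R{2\sqrt\pi}\iint|xy|^{-1/2}e^{-(x+y)^2/4R^2-R^2(x-y)^2/4}\,dx\,dy\sim4\log R.$$
So $a=0$ and $k=1$ in Theorem 2. By (8), $\mu$ is a dilation-invariant Radon measure, so it is concentrated at $0$. Hence $f_R/\log R\to4\delta_0$.

### The leading term does not give the wave front set

Take $G=\mathrm{SL}_2(\mathbb R)$, $G'=\mathrm O(2,1)$ and $W=\mathbb R^{2,1}\oplus\mathbb R^{2,1}$. Then $\tau(w)$ is the Gram matrix of $(w_1,w_2)$, and $\tau'(w)=w_1\wedge w_2$. If $p$ is the Gram determinant, then $\mathcal N=\{p=0\}$.

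By Witt's theorem, $\mathcal O_1=\mathcal N\cap\{\tau'\ne0\}$ is a single orbit. Its invariant measure is the Leray measure $|dw/dp|$.

Near a point $(w_1,0)$ with $(w_1,w_1)>0$, we have $p=(w_1,w_1)(w_2^\perp,w_2^\perp)$. Here $w_2^\perp$ is the component of $w_2$ in the plane $w_1^\perp$, which has signature $(1,1)$. So $p=st$ in suitable local coordinates. The Leray measure contains the factor $ds/|s|$, and is not locally finite on $W$.

The limit $\mu$ in Theorem 2(a) is a Radon measure, so it vanishes on $\mathcal O_1$. Thus
$$\tau'(\operatorname{supp}\mu)=\{0\}$$
for every unitary pair $\Pi,\Pi'$. But $\mathrm{WF}(\Pi')\ne\{0\}$ when $\Pi'$ is infinite-dimensional, as happens for the pairs in the spectral decomposition of $L^2(\mathbb R^{2,1})$. For these pairs, the wave front set is detected only by lower terms of (1).
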